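\documentclass[12pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\title{Fibrations with compact fibers and integral cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

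\begin{document}
\maketitle

\begin{abstract}
We study the classes in the integral or generalized cohomology of a finite complex which pull back to zero in some bundle of closed manifolds. We identify them with the twisting classes of rationally nonzero families of finite modules over a spherical group ring. We deduce that the generator of every even dimensional sphere can be annihilated, as can the product of a spherical class with any class of positive degree. In contrast with the rational theory, in every degree $n\geq 5$ there are integral classes of order two which no such bundle annihilates.
\end{abstract}

\section{Introduction}

Let $X$ be a connected finite CW complex. Call a fibration $\pi\colon E\to X$ \emph{finite} if its fibers have the homotopy type of a nonempty finite complex, and say that $\pi$ \emph{annihilates} a class $\alpha$ if $\pi^*\alpha=0$. Which classes can be annihilated? Gorokhovsky, Sullivan and Xie raised this question for rational classes and fibers of finite cohomological dimension. For commutative DGAs over $\Q$ they obtained the following answer \cite{GSX, GX}.
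\begin{enumerate}[$(1)$]
\item Every class of positive even degree can be annihilated, and iterated odd spherical fibrations annihilate everything that can be.
\item The classes which can be annihilated are the sums of such even classes and Maurer--Cartan higher products.
\end{enumerate}

Much less is known over $\Z$. Circle bundles annihilate $H^2(X;\Z)$, and by a theorem of Serre \cite{Gr} projective bundles annihilate the torsion of $H^3(X;\Z)$. Weingram's theorem \cite{We} implies that no nonzero class on an odd sphere can be annihilated, even with finite coefficients. The rational method does not carry over: it ignores torsion, and a generator of $H^n(S^n;\Z)$, $n\geq 2$, is the Euler class of a spherical fibration only for $n=2,4,8$.

In this paper we show that the integral question is equivalent to a linear one. Let $h$ be a connective spectrum with finitely generated homotopy groups, such as $H\Z$, $H\Z/q$ or $MU$. For $n\geq 3$ put
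\[
K=\Omega^\infty\Sigma^{n-1}h,\qquad G=\Omega K,\qquad R=\bS[G].
\]
A class $\alpha\in h^n(X)$ twists the category of $R$-modules over $X$, as a class in $H^3(X;\Z)$ twists vector bundles. An \emph{$\alpha$-twisted module} is a twisted local system $M$ of finite $R$-modules (Definition \ref{def:twisted}). We call it \emph{nondegenerate} if $\bS\otimes_R M_x$ has nonzero rational homology. Our main result (Theorem \ref{thm:main}) is the following.

\begin{theorem}\label{intro:main}
A class $\alpha\in h^n(X)$ is annihilated by a smooth bundle of closed manifolds if and only if there is a nondegenerate $\alpha$-twisted module.
\end{theorem}

Twisted modules play the part of the Maurer--Cartan elements of \cite{GX}: both are flat up to a central curvature, which is the class being annihilated. The difficulty is to get a space back from a stable object, since fiberwise suspension creates sections and so destroys annihilation.

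Unlike fibrations, modules can be built from cones and idempotents. This gives the next result (Theorems \ref{thm:sphere} and \ref{thm:product}). Let $A$ be a finitely generated abelian group.

\begin{theorem}\label{intro:yes}
\begin{enumerate}[$(1)$]
\item For every even $n\geq 2$ there is a smooth bundle of closed manifolds over $S^n$ which annihilates $H^n(S^n;\Z)$, and even the reduced complex cobordism of $S^n$.
\item If $a\in H^k(X;A)$ with $k\geq 1$, and $b\in H^l(X;\Z)$ is pulled back from $S^l$ with $l\geq 2$, then such a bundle annihilates $a\cup b$.
\end{enumerate}
\end{theorem}

In particular, the integral fundamental class of every closed oriented manifold of positive even dimension can be annihilated. In the other direction we extend Weingram's theorem (Theorem \ref{thm:obstruction} and Corollary \ref{cor:no}).

\begin{theorem}\label{intro:no}
If a finite fibration annihilates $u\in H^{2j+1}(X;\Z/q)$, $j\geq 1$, then $u$ vanishes on the image of the suspension $H_{2j}(\Omega X;\Z)\to H_{2j+1}(X;\Z)$. Consequently, for every $n\geq 5$ there is a simply connected finite complex with a class of order two in $H^n(-;\Z)$ which no finite fibration annihilates.
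\end{theorem}

So the rational statement about even classes is false over $\Z$, and Serre's theorem fails in every degree $\geq 5$. The criterion of Theorem \ref{intro:main} applies to all classes, but we have not reduced it to a formula in cohomology. We do not know whether all cup products, or all classes in $H^4(X;\Z)$, can be annihilated.

Section \ref{sec:prelim} collects the results we quote. Twisted modules are introduced in Section \ref{sec:twisted}, and the main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:yes} and \ref{sec:no} contain the proofs of Theorems \ref{intro:yes} and \ref{intro:no}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Finite fibrations}
Taking fiber products and pullbacks shows that the classes annihilated by finite fibrations form a subgroup which is natural in $X$. It is stable under cohomology operations and under multiplication by arbitrary classes. We use the following smoothing theorem \cite[\S1]{KW}, which refines one of Casson and Gottlieb \cite{CG}.

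\begin{theorem}\label{thm:smooth}
If $E\to X$ is a finite fibration, then $E\times S^1\to X$ is fiber homotopy equivalent to a smooth bundle of compact manifolds, possibly with boundary.
\end{theorem}

\subsection{Local systems of spectra}
We work with $\infty$-categories. For a space $Z$, let $\Sp^Z$ be the category of local systems of spectra on $Z$, with unit $\bS_Z$. A map $g$ of spaces gives a pullback $g^*$ with left adjoint $g_!$. If $Z$ is connected, $\Sp^Z$ is the category of $\bS[\Omega Z]$-modules. An object is \emph{$N$-connective} if its homotopy groups vanish below degree $N$.

From now on $d=\dim X$. Let $Z\to X$ be a fibration with connected fibers $Z_x$. We call $M\in\Sp^Z$ \emph{fiberwise finite of dimension $\leq e$} if its restriction $M_x$ to $Z_x$ is a finite cell $\bS[\Omega Z_x]$-module with cells of dimension $\leq e$.

\begin{lemma}\label{lem:null}
If $M$ is fiberwise finite of dimension $\leq e$ and $Q\in\Sp^Z$ is $(e+d+1)$-connective, then every map $M\to Q$ is null.
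\end{lemma}
\begin{proof}
The mapping spectrum is the limit over $X$ of the mapping spectra from $M_x$ to $Q_x$, which are $(d+1)$-connective. Hence it is $1$-connective.
\end{proof}

\subsection{Results from stable homotopy theory}\label{sec:stable}
We use the thick subcategory theorem \cite{HS} in this form: a finite $p$-local spectrum with nonzero rational homology generates all finite $p$-local spectra as a thick subcategory. The next three results are needed only for Theorem \ref{thm:sphere}.

\begin{theorem}[Wilson; see \cite{RW}]\label{thm:wilson}
For even $m>0$, the ring $H_*(\Omega^\infty\Sigma^mMU;\Z)$ is polynomial on generators $x_i$ of even degree, and $H_*(\Omega^\infty\Sigma^{m+1}MU;\Z)$ is exterior on their suspensions $\sigma x_i$.
\end{theorem}

\begin{theorem}[J. Smith; {\cite[C.2.1, C.2.2]{Ra}}]\label{thm:smith}
For each finite dimensional $\F_2$-vector space $U\neq 0$ there are $\kappa$ and an idempotent $\varepsilon\in\Z_{(2)}[\Sigma_\kappa]$ such that $\varepsilon U^{\otimes\kappa}\neq 0$ and the following holds. If $\xi\neq0$ is an endomorphism of $U$ with $\xi^2=0$, acting on $U^{\otimes \kappa}$ as a derivation, then $\varepsilon U^{\otimes\kappa}$ is free over $\F_2[\xi]/(\xi^2)$.
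\end{theorem}

\begin{theorem}[{\cite[\S4]{DHS}}]\label{thm:dhs}
For every $D$ there are a finite $2$-local spectrum $V_0\neq 0$ with torsion free homology and a constant $c$ such that
\[
\Ext^{a,t}_{MU_*MU}(MU_*,\mathcal N\otimes MU_*V_0)=0\quad\text{for }t<Da+t_0-c
\]
whenever $\mathcal N$ is a $2$-local comodule of finite type which vanishes below degree $t_0$.
\end{theorem}

Here $V_0$ is chosen so that its mod $2$ cohomology has a vanishing line over the doubled Steenrod algebra. The uniformity in $\mathcal N$ follows by passing to $BP$ and filtering by powers of $(2,v_1,v_2,\dots)$.

\section{Twisted modules}\label{sec:twisted}

Let $h,n,K,G,R$ be as in the introduction. Then $K$ is simply connected and of finite type, and $R$ is a connective $E_\infty$-ring with $\pi_0R=\Z$ and an augmentation $R\to\bS$. For an $R$-module $N$ we write $\overline N=\bS\otimes_RN$. A class $\alpha\in h^n(X)$ classifies a principal $K$-fibration
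\[
p\colon Y\to X,
\]
and $\pi\colon E\to X$ annihilates $\alpha$ exactly when $\pi$ lifts to $Y$.

\begin{definition}\label{def:twisted}
An \emph{$\alpha$-twisted module} is a fiberwise finite object $M\in\Sp^Y$. It is \emph{nondegenerate} if the fibers $\overline{M_x}$ of $p_!M$ have nonzero rational homology.
\end{definition}

\begin{example}\label{ex:geometric}
Suppose a finite fibration with fiber $F$ lifts to $g\colon E\to Y$. Then $M=g_!\bS_E$ has one cell for each cell of $F$, and $\overline{M_x}=\Sigma^\infty_+F$. So $M$ is a nondegenerate twisted module.
\end{example}

Over a product with a sphere, twisted modules come from null-homotopies. Let $X=X_1\times S^l$ with $l\geq 3$, and let $\alpha=a\times s$, where $a\in h^{n-l}(X_1)$ and $s$ is the generator of the sphere. The class $a$ gives a map $(X_1)_+\wedge S^{l-2}\to G$. Composing its stabilization with $\Sigma^\infty G\to R$ gives
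\[
f\colon\Sigma^{l-2}\one\to\one
\]
in the category of local systems of $R$-modules on $X_1$.

\begin{lemma}\label{lem:clutch}
If $V$ is a local system of finite $R$-modules on $X_1$ and $f\otimes V$ is null, then there is an $\alpha$-twisted module with the same fibers as $V$.
\end{lemma}
\begin{proof}
The fibration $Y$ is trivial over $X_1$ times either hemisphere, with transition function $X_1\times S^{l-1}\to K$ representing $\pm a\times s$. Translation by $K$ acts on $\Sp^K$, the category of $R$-modules, by tensoring with the invertible modules classified by $K=BG\to BGL_1R$. The transition function therefore defines an invertible local system $\mathcal L$ on $X_1\times S^{l-1}$, trivial on $X_1\times\{*\}$. We need an equivalence $\mathcal L\otimes V\to V$ over $X_1\times S^{l-1}$.

The pushforward of $\mathcal L$ to $X_1$ is a fiberwise Thom spectrum over a sphere, namely the cofiber $L$ of $\pm f$. By hypothesis $V\to L\otimes V$ has a retraction. Its adjoint $\mathcal L\otimes V\to V$ is the identity over $X_1\times\{*\}$, and so is an equivalence since $S^{l-1}$ is connected.
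\end{proof}

We return to general $X$ and $\alpha$. A local system need not have skeleta, and the next notion is a substitute for them.

\begin{definition}
Let $Z\to X$ have connected fibers. We call $P\in\Sp^Z$ \emph{approximable} if there is $c\geq 0$ such that, for every $N\geq 0$, there is a map $P_N\to P$ with $N$-connective cofiber and with $P_N$ fiberwise finite of dimension $\leq N+c$.
\end{definition}

\begin{lemma}\label{lem:closure}
Approximable objects are closed under shifts, cofibers and extensions, and under tensoring with the pullback of a local system of finite spectra on $X$.
\end{lemma}
\begin{proof}
Shifts and such tensor products change dimension and connectivity by bounded amounts. Given $P\to P'$, put $N'=N+c+d+1$, where $c$ is the constant of $P$. By Lemma \ref{lem:null}, $P_N\to P'$ lifts to $P'_{N'}$. The cofiber of $P_N\to P'_{N'}$ approximates the cofiber of $P\to P'$, with a constant independent of $N$. An extension is a cofiber of a map from a shift.
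\end{proof}

\begin{lemma}\label{lem:key}
If $M$ is an $\alpha$-twisted module, then $p^*p_!M$ is approximable.
\end{lemma}
\begin{proof}
Since $p$ is principal, $Y\times_XY\simeq Y\times K$, and the two projections become the projection $\mathrm{pr}$ and the action $\mathrm{act}$. Base change gives $p^*p_!M\simeq\mathrm{pr}_!\,\mathrm{act}^*M$. Filter this object by the skeleta $K^{(i)}$ of a CW structure of finite type. As $K$ is connected, the $i$-th quotient is a sum of copies of $\Sigma^iM$, one for each $i$-cell. If the cells of $M$ have dimensions in $[-c,c]$, the stage indexed by $K^{(N+c)}$ is fiberwise finite of dimension $\leq N+2c$, and its cofiber is $N$-connective.
\end{proof}

\section{Main theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
For $\alpha\in h^n(X)$, $n\geq 3$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item A smooth bundle with nonempty closed fibers annihilates $\alpha$.
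\item A finite fibration annihilates $\alpha$.
\item There is a nondegenerate $\alpha$-twisted module.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Conversely, given (2), Theorem \ref{thm:smooth} provides a bundle $W\to X$ of compact manifolds annihilating $\alpha$. The fiberwise boundary of $W\times[0,1]$, with corners rounded, has closed fibers and maps to $W$, which gives (1). Example \ref{ex:geometric} shows that (2) implies (3). That (3) implies (2) is the content of the two propositions below.
\end{proof}

Put $Y'=Y\times S^1$, a fibration over $X$ with fiber $K\times S^1$. The circle serves to pass to a retract, as in Mather's trick \cite{Ma}.

\begin{proposition}\label{prop:approx}
If there is a nondegenerate $\alpha$-twisted module $M$, then $\bS_{Y'}$ is approximable.
\end{proposition}
\begin{proof}
Put $T=p_!M$, a local system of finite spectra on $X$ with dual $T^\vee$. Let $\iota\colon I\to\bS_X$ be the fiber of the unit $\bS_X\to T\otimes T^\vee$. Then $\iota\otimes T$ is null.

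Fix $x\in X$. Since $T_x$ is rationally nonzero, $\iota_x$ is rationally null, hence null at all but finitely many primes. At any prime, the finite spectra $W$ for which $\iota_x^{\otimes k}\otimes W$ is null for some $k$ form a thick subcategory containing $T_x$. By the thick subcategory theorem it contains the sphere. So $\iota_x^{\otimes k}$ is null for some $k$. Thus $\iota^{\otimes k}$ is null on the $0$-skeleton of $X$, and its $(d+1)$-st tensor power is null on $X$.

It follows that $\bS_X$ is a summand of the cofiber $C$ of $\iota^{\otimes k(d+1)}$. Now $C$ is a finite iterated extension of the objects $I^{\otimes i}\otimes T^\vee\otimes T$. By Lemmas \ref{lem:closure} and \ref{lem:key}, $P=p^*C$ is approximable. Let $\epsilon$ be the projection of $P$ onto its summand $\bS_Y$.

Let $j\colon Y\to Y'$ be the inclusion. The functor $j_!$ is the external product with the $\bS[\Z]$-module $\bS[\Z]=\bS[t^{\pm1}]$. It preserves connectivity, fiberwise finiteness and dimension, so $j_!P$ is approximable. Consider the endomorphism $1-\epsilon t$ of $j_!P$. On $j_!\bS_Y$ it is $1-t$, whose cofiber is $\bS_{Y'}$, and on the complementary summand it is the identity. So its cofiber is $\bS_{Y'}$, and Lemma \ref{lem:closure} applies.
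\end{proof}

\begin{proposition}\label{prop:realize}
If $\bS_{Y'}$ is approximable, there is a finite fibration $E\to X$ which lifts to $Y'$.
\end{proposition}
\begin{proof}
Choose $M'\to\bS_{Y'}$ with $N$-connective cofiber and with $M'$ fiberwise finite of dimension $\leq e=N+c$. Put $r=2N-4$. Since $c$ is independent of $N$, we may assume $r\geq e+d+3$.

\emph{Step 1: a fibration with a gap in its fiber homology.} Let $\Phi$ be the fiber of $M'\to\bS_{Y'}$; it is $(N-1)$-connective. Let $g\colon E_0\to Y'$ be the fibration whose fiber over $y$ is the fiber of $\Omega^\infty M'_y\to\Omega^\infty\bS$ over $1$. This fiber is a torsor under $\Omega^\infty\Phi_y$, so it is $(N-2)$-connected. There is a tautological map $g_!\bS_{E_0}\to M'$. After choosing a point of the fiber over $y$, it becomes the sum of the identity of $\bS$ and the counit $\Sigma^\infty\Omega^\infty\Phi_y\to\Phi_y$. By Freudenthal's theorem its cofiber is $(2N-2)$-connective.

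Let $F_0$ be the fiber of $E_0\to X$ over $x$. The map $F_0\to K\times S^1$ is $(N-1)$-connected, so $\pi_1F_0=\Z$. Restrict the tautological map to $K\times S^1$ and change rings from $\bS[G\times\Z]$ to $\Lambda=\Z[t^{\pm1}]$. We get a map $C_*(\widetilde{F_0})\to C$ which is an isomorphism on homology in degrees $\leq r+1$ if one only asks for surjectivity in the top degree $r+1$. Here $\widetilde{F_0}$ is the universal cover and $C$ is a finite free $\Lambda$-complex in degrees $\leq e$.

\emph{Step 2: a finite fiber.} We follow Wall \cite{Wa}. As $\Lambda$ is Noetherian, $H_i(\widetilde{F_0})$ is finitely generated for $i\leq r$. So there is an $e$-connected map $F_1\to F_0$ from a finite complex of dimension $\leq e$. The cone of $C_*(\widetilde{F_1})\to C$ is a finite free complex in degrees $\leq e+1$, and it computes $H_i(\widetilde{F_0},\widetilde{F_1})$ for $i\leq r$. Its homology is therefore concentrated in degree $e+1$, where it is stably free. After adding $e$-spheres to $F_1$, we may assume that $\pi_{e+1}(F_0,F_1)=H_{e+1}(\widetilde{F_0},\widetilde{F_1})$ is free of finite rank. Attaching cells along a basis gives an $r$-connected map $F\to F_0$, where $F$ is finite of dimension $\leq e+1$.

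\emph{Step 3: varying $x$.} Let $\mathcal M_x$ be the space of $r$-connected maps $F\to F_0$ with $F$ equivalent to a finite complex of dimension $\leq e+1$. By Step 2 it is nonempty. For two such maps, with sources $F$ and $F'$, the space of maps $F\to F'$ over $F_0$ is $(r-e-2)$-connected by obstruction theory. Every such map is $(r-1)$-connected, hence an equivalence for dimension reasons. So $\mathcal M_x$ is $d$-connected. The spaces $\mathcal M_x$ are the fibers of a fibration over $X$, which therefore has a section. A section is a finite fibration $E\to X$ with a map $E\to E_0$ over $X$.
\end{proof}

\section{Even spheres and products}\label{sec:yes}

By Lemma \ref{lem:clutch}, we need finite modules on which a given element acts as zero. Let $f\colon\Sigma^{\mu-1}\one\to\one$ be a map in a presentably symmetric monoidal stable category, with cofiber $L$. The free associative algebra on the pointed object $\one\to L$ has the multiplicative James filtration
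\[
J_0=\one,\qquad J_1=L,\qquad J_N/J_{N-1}=\Sigma^{N\mu}\one .
\]
The associated graded algebra is free on a class $\theta$ of degree $\mu$, and $d^1\theta=f$ in the resulting spectral sequence. The inclusion $J_{N-1}\to J_N$ factors through $L\otimes J_{N-1}$, so
\begin{equation}\label{eq:james}
\Sigma^{\mu-1}J_{N-1}\xrightarrow{\ f\ }J_{N-1}\longrightarrow J_N\quad\text{is null.}
\end{equation}

The first lemma is standard; compare \cite{St}.

\begin{lemma}\label{lem:cone}
Let $y\colon\Sigma^m\one\to\one$, with $m$ even, have cofiber $C$.
\begin{enumerate}[$(a)$]
\item The map $y\otimes C$ is null once $2$ is inverted.
\item It factors as $\Sigma^mC\to\Sigma^{2m+1}\one\xrightarrow{z}\one\to C$, for a map $z$ which becomes null under any base change that makes $y$ null.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The top cell of $C$ is odd, so with $2$ inverted the composite $C\to C\otimes C\to\mathrm{Sym}^2C$ is an equivalence. Hence $C\to C\otimes C$ splits.

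(b) Take $f=y$. Then $\theta$ has odd degree and $d^1(\theta^2)=y\theta-\theta y=0$. So the attaching map of the top cell of $J_2$ factors through a map $z$ to the bottom cell, and \eqref{eq:james} gives the factorization. If $y$ becomes null, the James filtration splits and $\one\to C$ is a split injection, so $z$ becomes null.
\end{proof}

The next lemma adapts the power argument in the periodicity theorem of Hopkins and Smith \cite{HS}. Filtered spectra $\cA^\bullet$ have maps $\cA^{s+1}\to\cA^s$.

\begin{lemma}\label{lem:period}
Let $\mu$ be even and let $V$ be dualizable. Suppose that $\End(\one)$ is the colimit of a filtered $E_\infty$-ring $\cA^\bullet$, and that the algebra $\End(V)$ is the colimit of a filtered associative $\cA^\bullet$-algebra $\cE^\bullet$. Suppose $f$ lifts to $\tilde f\in\pi_{\mu-1}\cA^w$, and that
\begin{enumerate}[(i)]
\item the image of $\tilde f$ in $\pi_{\mu-1}\cE^w$ has finite order;
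\item $\pi_{j\mu-1}\cE^{jw}=0$ for all large $j$.
\end{enumerate}
Then $f\otimes J_{N-1}\otimes V$ is null for some $N\geq 1$.
\end{lemma}
\begin{proof}
Perform the James construction for $\tilde f$ in filtered $\cA^\bullet$-modules, and tensor it with $\cE^\bullet$. The James filtration gives a multiplicative spectral sequence with $E^1=\pi_*(\cE^\bullet)[\theta]$, where $\theta$ is central, of degree $\mu$ and weight $w$. The elements of $\pi_*\cE^\bullet$ are permanent cycles, and by (i) so is $\theta$ after rationalization. So all differentials take values of finite order.

If $\theta^m$ survives to $E^j$ and $d^j\theta^m$ has order $q$, then
\[
d^j\theta^{mq}=q\,\theta^{m(q-1)}d^j\theta^m=0.
\]
Thus some power of $\theta$ survives to any given page. But $d^j\theta^N$ lies in a subquotient of $\pi_{j\mu-1}(\cE^{jw})\,\theta^{N-j}$, which by (ii) vanishes for $j$ beyond a bound independent of $N$. So some $\theta^N$ is a permanent cycle. In the colimit it gives a section of $J_N\otimes V\to\Sigma^{N\mu}V$. Hence $J_{N-1}\otimes V\to J_N\otimes V$ is a split injection, and we conclude by \eqref{eq:james}.
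\end{proof}

Since $J_{N-1}$ has only even cells, tensoring with it preserves nondegeneracy.

\begin{theorem}\label{thm:sphere}
For every even $n\geq 2$, the generator of $\widetilde{MU}{}^n(S^n)$ is annihilated by a smooth bundle of closed manifolds. So is the generator of $H^n(S^n;\Z)$.
\end{theorem}

The Hopf fibration settles $n=2$. For $n\geq 4$ take $h=MU$, so that Theorem \ref{thm:wilson} describes $G$ and $K$. In particular $G$ has a CW structure with only even cells. Regard $MU$ as an $R$-algebra through $R\to\bS\to MU$. For a finite $2$-local $R$-module $N$, put
\[
\Gamma^sN=\Tot\,\tau_{\geq s}\bigl(MU^{\otimes_R(\bullet+1)}\otimes_RN\bigr),
\]
as in \cite{GIKR}. This is a lax symmetric monoidal functor to filtered spectra. The fiber of $R\to MU$ is $1$-connective, so $\Gamma^\bullet N$ has colimit $N$. Moreover $\pi_i\Gamma^sN$ has a finite filtration by subquotients of the groups $E_2^{\nu,t}(N)$ with $t-\nu=i$ and $t\geq s$, where $E_2(N)$ is the $E_2$-term of the $MU$-based Adams spectral sequence in $R$-modules.

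The cosimplicial spectrum above is the diagonal of $MU^{\otimes(\bullet+1)}\otimes B^\bullet(N)$, where $B^b(N)=\bS^{\otimes_R(b+1)}\otimes_RN\simeq\Sigma^\infty_+K^b\otimes\overline N$. This gives a spectral sequence
\begin{equation}\label{eq:ce}
\Ext^{a,t}_{MU_*MU}\bigl(MU_*,H^b(MU_*B^\bullet(N))\bigr)\Longrightarrow E_2^{a+b,t}(N).
\end{equation}

\begin{proposition}\label{prop:line}
For every $D$ there are a finite $2$-local $R$-module $V$, with $\overline V$ rationally nonzero, and a constant $c$ such that $E_2^{\nu,t}(\End V)=0$ for $t<D\nu-c$.
\end{proposition}
\begin{proof}
The Hopf algebra $H^*(K;\F_2)$ is exterior on primitive classes $\xi_i$ dual to the $\sigma x_i$. Let $\Lambda_D$ be the subalgebra generated by those of degree $\leq D$. Let $\varphi\colon\Sigma G^{(D)}\to\Sigma G\to K$ be the canonical map and $W=\varphi_!\bS$, a finite $R$-module with $\overline W=\Sigma^\infty_+\Sigma G^{(D)}$. Apply Theorem \ref{thm:smith} to $U=H_*(\overline W;\F_2)$, and let $V_1=\varepsilon W^{\otimes_R\kappa}$ be the corresponding $2$-local summand. The homology of $\overline{V_1}$ is torsion free and nonzero mod $2$, so it is rationally nonzero.

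Every nonzero $\overline{\F}_2$-linear combination $\xi$ of the generators of $\Lambda_D$ acts nontrivially on $U\otimes\overline{\F}_2$, because it pairs nontrivially with some $\sigma x_i$. A square zero operator on this space is conjugate to one defined over $\F_2$. So $\varepsilon U^{\otimes\kappa}\otimes\overline{\F}_2$ is free over $\overline{\F}_2[\xi]/(\xi^2)$. By Dade's lemma \cite{Da}, $H_*(\overline{V_1};\F_2)$ is free over $\Lambda_D$. The same then holds for its tensor product with its dual, which is $H=H_*(\overline{\End V_1};\F_2)$.

The cohomology of the complex $H_*(B^\bullet(\End V_1);\F_2)$ is $\Ext_{H^*(K;\F_2)}(\F_2,H)$. By freeness, it equals $\Ext$ over the exterior algebra on the $\xi_i$ of degree $>D$, with coefficients in the $\Lambda_D$-invariants of $H$. So in cohomological degree $b$ it vanishes below degree $Db-c_1$, for some $c_1$. Each $B^b(\End V_1)$ has torsion free homology of finite type. Hence the same vanishing holds with $\Z_{(2)}$-coefficients, and, on filtering by the degree in $MU_*$, for $H^b(MU_*B^\bullet(\End V_1))$.

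Take $V=V_1\otimes V_0$, with $V_0$ from Theorem \ref{thm:dhs}. The comodule in \eqref{eq:ce} is then $\mathcal N^b\otimes MU_*V_0$, where
\[
\mathcal N^b=H^b(MU_*B^\bullet(\End V_1))\otimes MU_*V_0^\vee
\]
vanishes below degree $Db-c_2$, for some $c_2$. Theorem \ref{thm:dhs} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Let $y\in\pi_{n-2}R$ be the element of Lemma \ref{lem:clutch} for $X_1$ a point. Let $C$ be its cofiber and $z\in\pi_{\mu-1}R$, $\mu=2n-2$, the element of Lemma \ref{lem:cone}(b). Since $y$ maps to zero in $\bS$, so does $z$. Hence $z$ factors through the suspension spectrum $P$ of a finite skeleton of $G$.

Localize at $2$. Both maps in $\Sigma^{\mu-1}R\to R\otimes P\to R$ become null on applying $MU\otimes_R-$. For the first, this is because $MU_*P$ is even; for the second, because $P\to R\to\bS$ is null. So $z$ has Adams filtration at least $2$. As $E_2^{0,\mu-1}(R)=0$, it lifts to $\tilde z\in\pi_{\mu-1}\Gamma^{\mu+1}R$. Rationally, \eqref{eq:ce} identifies $E_2(R)$ with the cohomology of an exterior algebra on odd generators, which vanishes when $t-\nu$ is odd. So $\tilde z$ has finite order.

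Take $V$ from Proposition \ref{prop:line} with $D=\mu+2$. The group $\pi_{j\mu-1}\Gamma^{j(\mu+1)}\End V$ is built from terms with $t-\nu=j\mu-1$ and $\nu\geq j+1$. For large $j$ these satisfy $t<D\nu-c$, so the group is zero. Lemma \ref{lem:period} applies with $\cA=\Gamma R$, $\cE=\Gamma\End V$ and $w=\mu+1$. It gives a finite $2$-local module $V'$ on which $z$ acts as zero, with $\overline{V'}$ rationally nonzero.

Choose a finite $R$-module $V''$ whose localization is $V'$. The map $y\otimes C\otimes V''$ is null at $2$ by Lemma \ref{lem:cone}(b), and null away from $2$ by Lemma \ref{lem:cone}(a). So it is null. Since $\overline C=\bS\oplus\Sigma^{n-1}\bS$, Lemma \ref{lem:clutch} gives a nondegenerate twisted module, and Theorem \ref{thm:main} applies. The statement for $H\Z$ follows by applying $MU\to H\Z$.
\end{proof}

\begin{remark}
For $n$ a power of $2$, the integral generator is already annihilated by $\mathrm{Spin}(n+1)\to S^n$, by Borel's calculations \cite{Bo}. By the Wang sequence, Theorem \ref{thm:sphere} gives for \emph{every} odd $m$ a closed manifold $F$ and a map $S^m\to\mathrm{Diff}(F)$ whose orbit map $S^m\to F$ is onto in $H^m(-;\Z)$.
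\end{remark}

\begin{theorem}\label{thm:product}
Let $a\in H^k(X;A)$, $k\geq 1$, and let $b\in H^l(X;\Z)$ be pulled back from $S^l$, $l\geq 2$. Then $a\cup b$ is annihilated by a smooth bundle of closed manifolds.
\end{theorem}
\begin{proof}
We may assume that $A$ is cyclic and, by Theorem \ref{thm:sphere}, that $l$ is odd. Suppose $k=1$. If $A$ is finite, a finite covering annihilates $a$. If $A=\Z$, then $a\cup b$ is pulled back from $S^{l+1}$. So assume $k\geq 2$. By naturality it suffices to treat $a\times s$ on $X\times S^l$.

Take $h=HA$ and $n=k+l$, and let $f$ be as in Lemma \ref{lem:clutch} with $X_1=X$. Let $\cA^s$ be the spectrum of maps from $X_+$ to $\tau_{\geq s}R$. Since $\Sigma^\infty G$ is $(n-2)$-connective, $f$ has a natural lift $\tilde f\in\pi_{\mu-1}\cA^w$, where $\mu=l-1$ and $w=n-2>\mu$.

If $A$ is finite, $\Sigma^\infty G$ is rationally trivial and $\tilde f$ has finite order. We then take $V=\one$ and $\cE=\cA$.

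Let $A=\Z$. Rationally, $\Sigma^\infty G$ is a sum of spheres dual to the powers of the fundamental class. The components of $\tilde f$ are given by the powers of the corresponding class on $X_+\wedge S^{l-2}$, whose square is zero. So rationally $\tilde f=\pm ay$, where $y\in\pi_{n-2}\cA^{n-2}$ is the bottom cell of $G$ and we regard $a$ as an element of $\pi_{-k}\cA^0\otimes\Q$. As $l$ is odd, one of these two factors has even degree. Let $g$ be a nonzero multiple of that factor which is defined integrally. Let $V$ be the cofiber of $g$, and let $\cE$ be the endomorphism algebra of the cofiber of $g$ in filtered $\cA$-modules. By Lemma \ref{lem:cone}(a), $g$ is rationally zero in $\cE$, and hence so is $\tilde f$. The map $g$ vanishes after restriction to a point and base change to $\bS$, so $\overline{V_x}$ is a sum of two spheres.

In both cases $\cE^s$ is $(s-c)$-connective for a constant $c$, because $X$ is finite dimensional. Since $w>\mu$, condition (ii) of Lemma \ref{lem:period} holds. That lemma, Lemma \ref{lem:clutch} and Theorem \ref{thm:main} finish the proof.
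\end{proof}

\section{Classes which cannot be annihilated}\label{sec:no}

Write $\sigma\colon H_{2j}(\Omega X;\Z)\to H_{2j+1}(X;\Z)$ for the homology suspension. For $X=S^{2j+1}$ the next theorem is a consequence of \cite{We}.

\begin{theorem}\label{thm:obstruction}
If a finite fibration annihilates $u\in H^{2j+1}(X;\Z/q)$, $j\geq 1$, then $\langle u,\sigma b\rangle=0$ for all $b\in H_{2j}(\Omega X;\Z)$.
\end{theorem}
\begin{proof}
Use simplicial abelian groups $K_0=K(\Z,2j)$ and $K_q=K(\Z/q,2j)$. Reduction $K_0\to K_q$ is a principal $K_0$-fibration, in which $K_0$ acts through multiplication by $q$. The given fibration lifts to the homotopy fiber of $u$. So $\Omega u\colon\Omega X\to K_q$ factors up to homotopy through its fiber $F$, which we take to be a finite simplicial set of dimension $\leq 2e$. Put $F'=F\times_{K_q}K_0$.

We first bound the image of $H_*(F';\Z)$ in $H_*(K_0;\Q)=\Q[t]$. Let $\mathcal B_i$ be the $i$-fold bar construction on the group ring of $\Z$. There is a natural quasi-isomorphism of DGAs $\mathcal B_i\to C_*(K(\Z,i))$ \cite{EM}. The bar construction on an exterior algebra on one odd generator is the divided power algebra $\Gamma[t]=\bigoplus_i\Z\, t^i/i!$. The bar construction on $\Gamma[t]$ maps onto an exterior algebra by keeping only $1$ and $[t]$, and in the same way $\mathcal B_1$ maps onto an exterior algebra. By induction we obtain a map of DGAs
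\[
\rho\colon\mathcal B_{2j}\to\Gamma[t]\subset\Q[t].
\]
It is a rational quasi-isomorphism, and it takes multiplication by $q$ to the substitution $t\mapsto qt$.

The skeleta of $F$ show that $C_*(F')$ is quasi-isomorphic to a semifree $\mathcal B_{2j}$-module with finitely many generators, of degrees $\leq 2e$. The map $F'\to K_0$ and $\rho$ give a module map from it to $\Gamma[t]$, on which $\mathcal B_{2j}$ acts through $\Gamma[qt]$. Therefore, for $m\geq e$, the image of $H_{2jm}(F';\Z)$ in $\Q t^m$ lies in
\begin{equation}\label{eq:lattice}
\sum_{i=0}^{e}\Z\,\frac{q^{m-i}}{(m-i)!\,i!}\;t^m .
\end{equation}

Now write $b$ as the image of a class $b_0$ on a finite complex $B$ of dimension $2j$. The class of $\Omega u$ on $B$ is the reduction of some $x\in H^{2j}(B;\Z)$. We must show that $q$ divides $k=\langle x,b_0\rangle$. Multiplying loops gives maps $B^m\to\Omega X$. Since $\Omega u$ is an $H$-map, the map $x_1+\dots+x_m\colon B^m\to K_0$ lifts to $F'$. It sends $b_0\times\dots\times b_0$ to $\pm k^mt^m$, which therefore lies in \eqref{eq:lattice}.

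Suppose $v_p(k)<v_p(q)$ for a prime $p$, and let $s_p$ denote the sum of the digits in base $p$. By Legendre's formula $v_p(\ell!)\leq \ell-s_p(\ell)$, so $v_p(q^\ell/\ell!)\geq \ell\,v_p(k)+s_p(\ell)$. Hence
\[
m\,v_p(k)\ \geq\ (m-e)\,v_p(k)-v_p(e!)+\min_{0\leq i\leq e}s_p(m-i).
\]
For $m=p^r-1$ the minimum tends to infinity with $r$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:no}
For every $n\geq 5$ there are a simply connected finite complex $X$ and a class $\alpha\in H^n(X;\Z)$ of order two which no finite fibration annihilates.
\end{corollary}
\begin{proof}
Let $\iota$ be the fundamental class of $K(\Z/2,n-2)$. Put $\Theta=\Sq^2$ if $n$ is odd and $\Theta=\Sq^6\Sq^3$ if $n$ is even. The class $v=\Theta\,\Sq^1\iota$ has even degree, and $\Sq^1v$ equals $\Sq^3\Sq^1\iota$ or $\Sq^7\Sq^3\Sq^1\iota$. These monomials are admissible of excess $2$ and $3$, which is less than $n-2$, so $\Sq^1v\neq 0$. Choose a mod $2$ homology class pairing nontrivially with $\Sq^1v$. Its integral Bockstein $b$ satisfies $\langle v,b\rangle\neq0$.

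Let $B$ be a finite skeleton of dimension $\geq n+9$. Put $X=\Sigma B$, and let $\alpha$ be the suspension of the integral Bockstein of $\iota$. A fibration which annihilates $\alpha$ also annihilates $\Theta\alpha=\Sigma v$. But $\Sigma v$ has odd degree and is nonzero on $\Sigma b$, which lies in the image of $\sigma$. This contradicts Theorem \ref{thm:obstruction}.
\end{proof}

On products of spheres the results of the last two sections give a complete answer.

\begin{corollary}
Let $X$ be a finite product of spheres of dimensions $\geq 2$. A class of positive degree in $H^*(X;A)$ is annihilated by a smooth bundle of closed manifolds if and only if it restricts to zero on every odd dimensional factor.
\end{corollary}
\begin{proof}
A nonzero element of $A$ survives under some map $A\to\Z/q$, so the condition is necessary by Theorem \ref{thm:obstruction}. A class satisfying it is a sum of multiples of even generators and of products of at least two generators. Theorems \ref{thm:sphere} and \ref{thm:product} apply to these.
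\end{proof}

\end{document}
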